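\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\uh}{{\upharpoonright}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\can}{\mathsf{CAN}}
\newcommand{\reg}{\mathsf{REG}}
\newcommand{\rt}{\mathsf{RT}}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Counting the jumps in the canonical Ramsey theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The canonical Ramsey theorem of Erd\H{o}s and Rado extends Ramsey's theorem to colorings with infinitely many colors. Mileti proved that every computable coloring of $n$-tuples has a $\Pi^0_{2n-2}$ canonical set, and that some of them have no $\Sigma^0_n$ canonical set. These bounds meet for pairs. The gap for $n \geq 3$ was left open.

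We close this gap. For $n \geq 2$, every computable coloring of $n$-tuples has a $\Pi^0_n$ canonical set, and the degrees which compute a canonical set for all such colorings are exactly those which are PA over $\emptyset^{(n-1)}$. The proof uses a forcing relation of low definitional complexity, thanks to which each coordinate costs one jump instead of two. We also show that Ramsey's theorem obeys the same bounds for c.e.\ colorings as for computable ones, and that finding canonical sets uniformly requires exactly $n+1$ jumps.
\end{abstract}

\maketitle

\section{Introduction}

Partition theorems are usually proved by removing one coordinate at a time. In computability theory each removal has a price, counted in Turing jumps, and a loss at one step is repeated at every later step. We eliminate such a loss from the proof of the canonical Ramsey theorem, and obtain its exact complexity for every exponent.

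\subsection{Effective Ramsey theory}

Ramsey's theorem ($\rt^n_k$) states that every coloring $f : [\omega]^n \to k$ is constant on $[H]^n$ for some infinite set~$H$. Such a set is called \emph{homogeneous}. Jockusch~\cite{Jockusch1972Ramsey} located the solutions in the arithmetic hierarchy: for $n \geq 2$, every computable coloring has a $\Pi^0_n$ homogeneous set, and some computable coloring has no $\Sigma^0_n$ homogeneous set. Cholak, Jockusch and Slaman~\cite{CJS} later proved that there is always a homogeneous set $H$ with $H'' \leq_T \emptyset^{(n)}$. Thus the complexity of Ramsey's theorem grows by one jump per coordinate.

\subsection{The canonical Ramsey theorem}

A coloring with infinitely many colors need not have a homogeneous set. Erd\H{o}s and Rado~\cite{ErdosRado} found the right substitute.

\begin{definition}[Canonical set]
Let $f : [X]^n \to \omega$ and $u \subseteq \{1, \dots, n\}$. An infinite set $H \subseteq X$ is \emph{$u$-canonical} for~$f$ if for all $\vec x, \vec y \in [H]^n$,
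$$
f(\vec x) = f(\vec y) \quad \Longleftrightarrow \quad x_i = y_i \mbox{ for every } i \in u.
$$
It is \emph{canonical} if it is $u$-canonical for some~$u$. $\can^n$ is the statement that every $f : [\omega]^n \to \omega$ has a canonical set.
\end{definition}

The original proof applies Ramsey's theorem to $2n$-tuples. Mileti~\cite{MiletiThesis,Mileti2008} gave an inductive proof, and deduced that for $n \geq 2$, every computable coloring of $n$-tuples has a $\Pi^0_{2n-2}$ canonical set, as well as a canonical set computable in any given degree PA over $\emptyset^{(2n-3)}$. In the other direction, he built a computable coloring all of whose canonical sets are PA over $\emptyset^{(n-1)}$, and which therefore has no $\Sigma^0_n$ canonical set. This settles the case of pairs. He left open the problem of finding sharp bounds for $n \geq 3$, and to our knowledge his bounds have not been improved since. We solve both forms of the problem.

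\begin{theorem}\label{thm:main}
Let $n \geq 2$ and let $f : [\omega]^n \to \omega$ be computable.
\begin{itemize}
	\item[1.] Every set of PA degree over $\emptyset^{(n-1)}$ computes a canonical set for~$f$.
	\item[2.] There is a $\Pi^0_n$ canonical set for~$f$.
\end{itemize}
\end{theorem}

This follows from Theorems~\ref{thm:turing} and~\ref{thm:arithmetic}. Both clauses are optimal by Mileti's lower bound, whose short proof is recalled in Section~\ref{sect:optimal}. In that section we also show that $\can^n$ is computably reducible to $\rt^{n+1}_2$, and that solving a sequence of instances of $\can^n$ requires exactly $\emptyset^{(n+1)}$. For the finite version of the theorem, the optimal number of exponentials was determined by Shelah~\cite{Shelah}.

\subsection{Controlling the definitional complexity}

Our approach resembles Patey's work~\cite{Patey} on iterated jumps of cohesive sets. There, the forcing relation is redesigned so that its complexity matches that of the forced formula, and nothing is lost when passing from one level to the next. Two of its devices have analogues here. First, reservoirs are named by binary strings, and the $\Pi^0_2$ question of whether a reservoir is infinite is absorbed into a $\Pi^{0,\emptyset'}_1$ class. Second, when the natural way of forcing a formula is too complex, one only asks that its negation never be forced, and proves afterwards that this is sound. We need only the lowest level of such a forcing, which we iterate by relativization.

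Several other ingredients are known. The $\Pi^{0,\emptyset'}_1$ class goes back to Jockusch and Stephan~\cite{JockuschStephan}, and our soundness lemma is a version of their argument that r-cohesive sets of non-high degree are cohesive. The outline of the induction is Mileti's. The case of pairs in Section~\ref{sect:arithmetic} extends the $\Pi^0_2$ constructions of Jockusch~\cite{Jockusch1972Ramsey} and Mileti~\cite{Mileti2008}. The new point is to strengthen the induction hypothesis so that c.e.\ information can be passed from one coordinate to the next without being decided. A related phenomenon for singletons was found by Le Hou\'erou, Levy Patey and Mimouni~\cite{LPM}, who extended a basis theorem for the pigeonhole principle from $\Delta^0_{n+1}$ sets to $\Sigma^0_{n+1}$ sets.

\subsection{Definitions and notation}

We write $[X]^n$ for the set of increasing $n$-tuples from~$X$. The notation $(\vec x, z)$ presupposes that $z$ is larger than the entries of~$\vec x$. Colorings of $[X]^n$ are extended by~$0$ to all other tuples, and $\max \emptyset = 0$. A \emph{$Z$-enumeration} of a set $T$ is a uniformly $Z$-computable sequence $T[0] \subseteq T[1] \subseteq \cdots$ with union~$T$.

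We write $P \gg Z$, and say that $P$ is \emph{PA over} $Z$, if $P$ computes a member of every nonempty $\Pi^{0,Z}_1$ class in~$2^\omega$. Equivalently, $P$ computes a total $\{0,1\}$-valued function which agrees with $\Phi^Z_e(e)$ whenever the latter is $0$ or~$1$. From such a function one computes a member of any nonempty $\Pi^{0,Z}_1$ class, uniformly in an index for the class. If $P \gg Z$ then $P >_T Z$. By the low basis theorem of Jockusch and Soare~\cite{JockuschSoare}, we may fix for every $Z$ a set $L(Z)$ such that
$$
L(Z) \gg Z \qquad \mbox{and} \qquad L(Z)' \equiv_T Z'.
$$
In particular $Z' \not\leq_T L(Z)$.

A problem $\mathsf{P}$ is \emph{computably reducible} to $\mathsf{Q}$, written $\mathsf{P} \leq_c \mathsf{Q}$, if every instance $I$ of $\mathsf{P}$ computes an instance $J$ of $\mathsf{Q}$ such that $H \oplus I$ computes a solution to $I$ whenever $H$ is a solution to~$J$.

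\section{One jump per coordinate is enough}\label{sect:turing}

Consider the removal of the last coordinate of a computable coloring~$f$. An oracle $P \gg \emptyset'$ provides a notion of ``almost every~$z$'' which decides all computable sets. For each $\vec x$, the map $z \mapsto f(\vec x, z)$ is then either almost everywhere constant, or almost everywhere above any given bound. A canonical set must be homogeneous for this alternative. However, the first case begins with the quantifier ``there is a value'', so it is only c.e.\ in~$P$. Deciding it costs a second jump, and doing so at each coordinate leads to a bound of order~$2n$.

We shall leave this question undecided and hand it to the next step as a c.e.\ set. The induction must then deal with colorings accompanied by finitely many c.e.\ sets.

\begin{definition}[Instance]
A \emph{$Z$-instance of arity} $k \geq 1$ is a tuple $(X, f, T_1, \dots, T_r)$, with $r \geq 0$, in which $X$ is an infinite $Z$-computable set, $f : [X]^k \to \omega$ is $Z$-computable, and each $T_i \subseteq [X]^k$ is given with a $Z$-enumeration. An infinite set $H \subseteq X$ \emph{settles} $T_i$ if one of the following holds:
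\begin{itemize}
	\item[(a)] $[H]^k \cap T_i = \emptyset$;
	\item[(b)] $\vec x \in T_i[z]$ for every $(\vec x, z) \in [H]^{k+1}$.
\end{itemize}
A \emph{solution} to the instance is a canonical set for $f$ which settles every~$T_i$.
\end{definition}

In case (b), $[H]^k \subseteq T_i$, and each later element of $H$ bounds the stage at which a tuple enters~$T_i$. Settling a set and being canonical both pass to infinite subsets.

\begin{theorem}\label{thm:turing}
Let $k \geq 2$ and $P \gg Z^{(k-1)}$. Every $Z$-instance of arity $k$ has a $P$-computable solution.
\end{theorem}

The first clause of Theorem~\ref{thm:main} is the case where $Z = \emptyset$ and $r = 0$. We record a consequence for the jump of a solution.

\begin{corollary}
For $n \geq 2$, every computable $f : [\omega]^n \to \omega$ has a canonical set $H$ such that $H' \leq_T \emptyset^{(n)}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:turing} with $P = L(\emptyset^{(n-1)})$.
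\end{proof}

\subsection{The reservoirs}

Fix a set $Z$, an infinite $Z$-computable set $X$, and a set $P \gg Z'$. Let $Y = L(Z)$. Since $Y \gg Z$, there is a uniformly $Y$-computable sequence of sets $R_0, R_1, \dots$ in which every $Z$-computable set occurs: let $R_e$ be given by a total $\{0,1\}$-valued extension of the $e$th partial $Z$-computable $\{0,1\}$-valued function. A string $\sigma \in 2^{<\omega}$ names the reservoir
$$
X_\sigma = \{ z \in X : z > |\sigma| \wedge (\forall e < |\sigma|)[z \in R_e \leftrightarrow \sigma(e) = 1] \}.
$$
Let $\Ccal$ be the class of all $G \in 2^\omega$ such that $X_{G \uh m} \neq \emptyset$ for every~$m$. This class is nonempty by the pigeonhole principle. It is $\Pi^{0,Z'}_1$ because $Y' \equiv_T Z'$. Fix a $P$-computable $G \in \Ccal$, and write $X_m$ for $X_{G \uh m}$. The sets $X_m$ are nonempty and decreasing, and $\min X_m > m$, so they are all infinite.

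\begin{definition}
A property holds for \emph{almost every} $z$ if, for some $m$, it holds for every $z \in X_m$.
\end{definition}

This notion is closed under finite conjunctions. A property of all sufficiently large $z \in X$ holds for almost every~$z$, and a property of almost every $z$ holds for infinitely many $z \in X$. Moreover, $X_{e+1}$ is either contained in $R_e$ or disjoint from it. Hence
\begin{equation}\label{eq:decides}
\mbox{every $Z$-computable set contains almost every $z$, or omits almost every $z$.}
\end{equation}

\subsection{The forcing relation}

To say that a $\Pi^0_1$ formula holds on a whole reservoir is again $\Pi^0_1$. For a $\Sigma^0_1$ formula, the same statement is $\Pi^0_2$, which $P$ may be unable to decide. We therefore define the second case through the first.

\begin{definition}\label{def:forcing}
Let $\varphi(z)$ be a formula, possibly with integer parameters.
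\begin{itemize}
	\item[(i)] If $\varphi$ is $\Pi^{0,Z}_1$, then $G \Vdash \varphi$ if $(\exists m)(\forall z \in X_m)\varphi(z)$.
	\item[(ii)] If $\varphi$ is $\Sigma^{0,Z}_1$, then $G \Vdash \varphi$ if $G \not\Vdash \neg\varphi$.
\end{itemize}
\end{definition}

By~\eqref{eq:decides}, the two clauses agree on $Z$-computable predicates. The next lemma says that, with oracle~$P$, forcing stays at the first level of the arithmetic hierarchy.

\begin{lemma}\label{lem:complexity}
Let $\varphi(w,z)$ be a formula and let $A = \{ w : G \Vdash \varphi(w, \cdot) \}$.
\begin{itemize}
	\item[a)] If $\varphi$ is $\Pi^{0,Z}_1$, then $A$ is $\Sigma^{0,P}_1$.
	\item[b)] If $\varphi$ is $\Sigma^{0,Z}_1$, then $A$ is $\Pi^{0,P}_1$.
	\item[c)] If $\varphi$ is $Z$-computable, then $A$ is $P$-computable.
\end{itemize}
\end{lemma}
\begin{proof}
If $\varphi$ is $\Pi^{0,Z}_1$, then $(\forall z \in X_\sigma)\varphi(w,z)$ is a $\Pi^{0,Y}_1$ predicate of $\sigma$ and~$w$. Since $P$ computes both $Y'$ and~$G$, clause a) follows. Clause b) follows by complementation, and clause c) from a) and~b).
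\end{proof}

As defined, forcing a $\Sigma^0_1$ formula only means that it holds somewhere in each reservoir. We now show that this is enough, provided that $P$ is not too strong.

\begin{lemma}\label{lem:soundness}
Suppose that $Z'' \not\leq_T P$, and let $\varphi(z)$ be $\Sigma^{0,Z}_1$ or $\Pi^{0,Z}_1$. Then $G \Vdash \varphi$ if and only if $\varphi(z)$ holds for almost every~$z$.
\end{lemma}
\begin{proof}
For $\Pi^{0,Z}_1$ formulas this is the definition. Let $\varphi$ be $\Sigma^{0,Z}_1$, and fix a $Z$-enumeration of $W = \{z : \varphi(z)\}$. If almost every $z$ is in~$W$, then $W$ meets every $X_m$, so $G \Vdash \varphi$.

Conversely, suppose that $G \Vdash \varphi$ but that no $X_m$ is contained in~$W$. Then $W$ meets every~$X_m$, and hence $W \cap X_m$ is infinite for every~$m$. Consider the $\Pi^{0,Z}_1$ formula
$$
\psi(e,z) \ \equiv\ (\forall s)[\, z \in W[s] \rightarrow \Phi^Z_e \mbox{ halts within $s$ steps on every input} \leq z \,].
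$$
We claim that $\Phi^Z_e$ is total if and only if $G \Vdash \psi(e, \cdot)$.
\begin{itemize}
	\item Suppose that $\psi(e,z)$ holds for every $z \in X_m$. As $W \cap X_m$ is infinite, $\Phi^Z_e$ is total.
	\item Suppose that $\Phi^Z_e$ is total. Let $s(z)$ be the least $s$ such that $\Phi^Z_e$ halts within $s$ steps on every input $\leq z$. The set $B = \{ z : z \in W[s(z)] \}$ is a $Z$-computable subset of~$W$, so it contains no~$X_m$. By~\eqref{eq:decides}, some $X_m$ is disjoint from~$B$. If $z \in X_m$ and $z \in W[s]$, then $s > s(z)$. Thus $\psi(e,z)$ holds for every $z \in X_m$.
\end{itemize}
By the claim and Lemma~\ref{lem:complexity}, the set $\{ e : \Phi^Z_e \mbox{ is total} \}$ is c.e.\ in~$P$. Its complement is c.e.\ in $Z'$, hence in~$P$. This set has the degree of $Z''$, so $Z'' \leq_T P$, contrary to our assumption.
\end{proof}

\subsection{Removing one coordinate}

We can now lower the arity of an instance at the price of a single jump. The new instance has one more c.e.\ set than the old one.

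\begin{lemma}\label{lem:reduction}
Let $(X, f, T_1, \dots, T_r)$ be a $Z$-instance of arity $k \geq 2$. Let $P \gg Z'$ be such that $Z'' \not\leq_T P$. There is a $P$-instance $(D, g, S_0, \dots, S_r)$ of arity $k-1$, with $D \subseteq X$, all of whose solutions are solutions to $(X, f, T_1, \dots, T_r)$.
\end{lemma}
\begin{proof}
Choose $G$ as above. For $\vec x, \vec y \in [X]^{k-1}$, write $\vec x \sim \vec y$ if $f(\vec x, z) = f(\vec y, z)$ for almost every~$z$. By Lemma~\ref{lem:complexity}, this is a $P$-computable equivalence relation. Let $g(\vec x)$ be the least code of a tuple equivalent to~$\vec x$. Define
\begin{align*}
S_0 &= \{ \vec x \in [X]^{k-1} : (\exists v)\ G \Vdash f(\vec x, z) = v \}, \\
S_i &= \{ \vec x \in [X]^{k-1} : G \Vdash (\vec x, z) \notin T_i \} \qquad (1 \leq i \leq r).
\end{align*}
These sets are c.e.\ in $P$ by Lemma~\ref{lem:complexity}. Fix a $P$-enumeration of each. For $\vec x \in S_0$, let $v(\vec x)$ be the unique witness~$v$. The function $v$ is partial $P$-computable. We have the following three facts.
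\begin{itemize}
	\item If $\vec x \not\sim \vec y$, then $f(\vec x, z) \neq f(\vec y, z)$ for almost every $z$, by~\eqref{eq:decides}.
	\item If $\vec x \notin S_0$ and $b \in \omega$, then $f(\vec x, z) > b$ for almost every $z$, by~\eqref{eq:decides} applied to each value $\leq b$.
	\item If $\vec x \notin S_i$ with $i \geq 1$, then $(\vec x, z) \in T_i$ for almost every $z$, by Lemma~\ref{lem:soundness}.
\end{itemize}

We define $D$ in increasing order. Let $F$ be the finite set of elements chosen so far, and let $b$ be the largest value of $f$ on~$[F]^k$. The next element of $D$ is the least $z \in X$ above $F$ such that, for all $\vec x, \vec y \in [F]^{k-1}$ and $1 \leq i \leq r$:
\begin{itemize}
	\item[(a)] $f(\vec x, z) = f(\vec y, z)$ if and only if $\vec x \sim \vec y$;
	\item[(b)] if $\vec x \in S_0[z]$ then $f(\vec x, z) = v(\vec x)$, and otherwise $f(\vec x, z) > b$;
	\item[(c)] $(\vec x, z) \in T_i$ if and only if $\vec x \notin S_i[z]$;
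	\item[(d)] $T_i \cap [F]^k \subseteq T_i[z]$.
\end{itemize}
Since $P \geq_T Z'$, these conditions are decidable in~$P$. For all large~$z$, condition (d) holds and the sets $S_i[z]$ and $S_i$ agree on $[F]^{k-1}$ for every $i \leq r$. By the three facts, conditions (a)--(d) thus hold for almost every~$z$. Therefore $D$ is infinite and $P$-computable. We restrict $g$, the sets $S_i$ and their enumerations to $[D]^{k-1}$.

Let $H$ be a solution to $(D, g, S_0, \dots, S_r)$, and say that it is $u$-canonical for~$g$. We first check that $H$ settles $T_i$ for $1 \leq i \leq r$.
\begin{itemize}
	\item If $[H]^{k-1} \cap S_i = \emptyset$, then $[H]^k \subseteq T_i$ by~(c). By~(d), every tuple of $[H]^k$ belongs to $T_i[z]$ for each later element $z$ of~$H$.
	\item Otherwise $\vec x \in S_i[z]$ for every $(\vec x, z) \in [H]^k$. Then $[H]^k \cap T_i = \emptyset$ by~(c).
\end{itemize}
It remains to see that $H$ is canonical for~$f$. Let $(\vec x, z)$ and $(\vec y, z')$ range over~$[H]^k$.
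\begin{itemize}
	\item Suppose that $[H]^{k-1} \cap S_0 = \emptyset$. If $z < z'$, then $f(\vec x, z) < f(\vec y, z')$ by~(b). If $z = z'$, then by (a) the two values are equal exactly when $g(\vec x) = g(\vec y)$. Hence $H$ is $(u \cup \{k\})$-canonical for~$f$.
	\item Otherwise, $f(\vec x, z) = v(\vec x)$ and $f(\vec y, z') = v(\vec y)$ by~(b), since $H$ settles~$S_0$. These values are equal exactly when $\vec x \sim \vec y$, that is, when $g(\vec x) = g(\vec y)$. Hence $H$ is $u$-canonical for~$f$. \qedhere
\end{itemize}
\end{proof}

\subsection{Computing a solution}

The undecided questions accumulate until one coordinate is left. At that point, finitely many answers suffice.

\begin{lemma}\label{lem:arity-one}
Every $Z$-instance of arity $1$ has a $Z$-computable solution. An index for it can be found $Z''$-effectively from indices for the instance.
\end{lemma}
\begin{proof}
We shrink $X$ once for each~$T_i$. If $X \cap T_i$ is finite, delete an initial segment of $X$ containing it. Otherwise, replace $X$ by a $Z$-computable subset $\{x_0 < x_1 < \cdots\}$ such that $x_j \in T_i[x_{j+1}]$ for every~$j$. The resulting set settles every~$T_i$.

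If $f$ has infinite range on this set, pass to an infinite $Z$-computable subset on which $f$ is injective. If not, pass to the first infinite color class. Every question asked is whether some $Z$-c.e.\ set is finite, and $Z''$ can answer it and find a bound when there is one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turing}]
We argue by induction on $k \geq 2$, for all $Z$ at once. If $Z'' \leq_T P$, let $Q = L(Z')$. Otherwise, which can happen only when $k = 2$, let $Q = P$. In both cases $Q \leq_T P$, $Q \gg Z'$ and $Z'' \not\leq_T Q$. By Lemma~\ref{lem:reduction}, it suffices to solve a $Q$-instance of arity $k-1$.

If $k = 2$, Lemma~\ref{lem:arity-one} gives a $Q$-computable solution. If $k \geq 3$, then $Q' \equiv_T Z''$, so $Q^{(k-2)} \equiv_T Z^{(k-1)}$. Thus $P \gg Q^{(k-2)}$, and the induction hypothesis gives a $P$-computable solution.
\end{proof}

\section{Computable colorings have $\Pi^0_n$ canonical sets}\label{sect:arithmetic}

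Theorem~\ref{thm:turing} yields canonical sets which are $\Delta^0_{n+1}$. We now improve this to the bound that Jockusch obtained for finite colorings.

\begin{theorem}\label{thm:arithmetic}
For $k \geq 2$, every $Z$-instance of arity $k$ has a $\Pi^{0,Z}_k$ solution.
\end{theorem}

Besides the second clause of Theorem~\ref{thm:main}, this gives information about Ramsey's theorem itself. The following bounds are the ones known for $\Delta^0_m$ colorings, and the arithmetic bound is optimal by the relativization of~\cite{Jockusch1972Ramsey}.

\begin{corollary}
Let $n \geq 2$ and $m \geq 1$, and let $T_1, \dots, T_r$ be $\Sigma^0_m$ subsets of $[\omega]^n$. There is an infinite $\Pi^0_{n+m-1}$ set $H$ such that $[H]^n$ is contained in or disjoint from each~$T_i$. Every $P \gg \emptyset^{(n+m-2)}$ also computes an infinite set with this property.
\end{corollary}
\begin{proof}
Apply Theorems~\ref{thm:arithmetic} and~\ref{thm:turing} with $Z = \emptyset^{(m-1)}$ and $f$ constant.
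\end{proof}

Lemma~\ref{lem:reduction} will bring us down to pairs, so the main work is in arity~$2$. Until Section~\ref{sect:higher}, fix a $Z$-instance $(X, f, T_1, \dots, T_r)$ of arity~$2$. All c.e.\ sets are c.e.\ in~$Z$ and are given by indices. We write $T_\ell(a) = \{ z : (a,z) \in T_\ell \}$.

The construction below is not effective. However, each of its decisions can be verified by a $\Pi^{0,Z}_2$ statement, and each element will be larger than the code of all earlier decisions. Membership can then be defined with a bounded search for this code.

\subsection{Tests and records}

\begin{definition}[Test]
Let $R$ be an infinite c.e.\ set and let $W$ be a c.e.\ set. \emph{Testing $W$} modifies $R$ as follows.
\begin{itemize}
	\item[(i)] If $R \cap W$ is infinite, the test \emph{succeeds}. Its \emph{outcome} is $\infty$, and $R$ is replaced by $R \cap W$.
	\item[(ii)] Otherwise the test \emph{fails}. Its outcome is the least $b$ such that $R \cap W \subseteq [0,b)$, and $R$ is replaced by $R \setminus [0,b)$.
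\end{itemize}
\end{definition}

After a test, $R$ is still infinite, and it is either contained in $W$ or disjoint from~$W$. Its new index is computable from the old indices and the outcome. The statement that a test has a given outcome is $\Pi^{0,Z}_2$, uniformly.

We define infinite c.e.\ sets $X = U_0 \supseteq U_1 \supseteq \cdots$ and integers $a_0 < a_1 < \cdots$. In \emph{round} $j$, we set $a_j = \min U_j$, start with $R = U_j \setminus \{a_j\}$, and perform four steps.
\begin{itemize}
	\item[(S1)] Consider the sets
	\begin{align*}
	E^j_{-1} &= \{ z > a_j : (\forall i < j)\ f(a_j, z) \neq f(a_i, z) \}, \\
	E^j_i &= \{ z > a_j : f(a_j, z) = f(a_i, z) \} \qquad (0 \leq i < j).
	\end{align*}
	Test $E^j_{-1}, E^j_0, \dots, E^j_{j-1}$ in this order, stopping at the first success. There is one, because these sets cover~$R$. Let $\kappa_j$ be its lower index.

	\item[(S2)] For $\ell = 1, \dots, r$, test $T_\ell(a_j)$. Let $t_{j,\ell} = 0$ if the test succeeds, and $t_{j,\ell} = 1$ if it fails.

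	\item[(S3)] List $R$ one element at a time. Let $N$ be the set of $z \in R$ such that $f(a_j, z) > f(a_j, z')$ for every $z'$ listed before~$z$. This set is infinite exactly when $f(a_j, \cdot)$ is unbounded on~$R$. Test~$N$.

	If the test succeeds, let $\iota_j = 0$. Then $f(a_j, \cdot)$ is injective on the new set~$R$. If it fails, let $\iota_j = 1$, and test the sets $\{ z : f(a_j, z) = v \}$ for $v = 0, 1, \dots$ until the first success. There is one, because $f(a_j, \cdot)$ is bounded on~$R$.

	\item[(S4)] Let the \emph{record} $d_{j+1}$ be the code of the sequence of all the integers $a_i$ and all the outcomes from rounds $0, \dots, j$, in order of appearance. Let $b_j$ be the largest value of $f$ on $[\{a_0, \dots, a_j\}]^2$. Let $U_{j+1}$ be the set of all $z \in R$ such that
	\begin{itemize}
		\item $z > d_{j+1}$;
		\item $f(a_i, z) > b_j$ for every $i \leq j$ with $\iota_i = 0$;
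		\item $(a_i, a_j) \in T_\ell[z]$ for all $i < j$ and $\ell$ with $t_{i,\ell} = 0$.
	\end{itemize}
\end{itemize}
Step (S4) removes only finitely many elements from~$R$. Indeed, $f(a_i, \cdot)$ is injective on $R$ when $\iota_i = 0$, and $a_j \in U_{i+1} \subseteq T_\ell(a_i)$ when $i < j$ and $t_{i,\ell} = 0$. So $U_{j+1}$ is infinite.

\begin{lemma}\label{lem:records}
The set $\{ d_j : j \geq 1 \}$ is $\Pi^{0,Z}_2$. For $j \geq 1$ we have $d_j < a_j$, and from $d_j$ one computes $j$ and an index for~$U_j$.
\end{lemma}
\begin{proof}
Given an integer~$d$, one can decide whether it has the shape of a record of finitely many complete rounds, since the outcomes determine how many tests each round contains. If it does, one can compute indices for all the sets occurring in these rounds, under the assumption that the entries of $d$ are correct.

Each entry then makes an assertion about sets whose indices are determined by the earlier entries. It says either that an integer is the minimum of a c.e.\ set, or that a test has a certain outcome. These assertions are $\Pi^{0,Z}_2$. By induction along the sequence, they all hold if and only if $d$ is one of the~$d_j$. Finally, $d_j < a_j$ by~(S4), since $a_j \in U_j$.
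\end{proof}

\subsection{Selecting a type}

The \emph{type} of round $j$ is the tuple $\tau_j = (\kappa_j, t_{j,1}, \dots, t_{j,r}, \iota_j)$. We order types lexicographically. Each type has only finitely many predecessors.

\begin{lemma}\label{lem:infinite-type}
Some type occurs in infinitely many rounds.
\end{lemma}
\begin{proof}
We claim that if $\kappa_j = i \geq 0$, then $\kappa_i = -1$. Suppose instead that $\kappa_i = i' \geq 0$. Then $f(a_i, \cdot)$ and $f(a_{i'}, \cdot)$ agree on $U_{i+1}$, and hence on~$U_j$. So $E^j_{i'}$ and $E^j_i$ have the same intersection with~$U_j$. As $i' < i$, the test of $E^j_{i'}$ has failed, so this intersection is finite. This contradicts the success of the test of~$E^j_i$.

By the claim, either $\kappa_j = -1$ for infinitely many~$j$, or $\kappa_j$ takes only finitely many values. In both cases some value occurs infinitely often. The other entries of a type are bits, so the lemma follows.
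\end{proof}

Let $\tau = (\kappa, t_1, \dots, t_r, \iota)$ be the least type occurring infinitely often. Choose $j_0 > \max(\kappa, 0)$ such that $\tau_j \geq \tau$ for all $j \geq j_0$, and let
$$
H = \{ a_j : j \geq j_0 \wedge \tau_j = \tau \}.
$$

\begin{lemma}\label{lem:pairs-solution}
The set $H$ is a solution to the instance.
\end{lemma}
\begin{proof}
We use throughout that $a_j \in U_{i+1}$ whenever $i < j$.

If $t_\ell = 1$, then $[H]^2 \cap T_\ell = \emptyset$ by~(S2). If $t_\ell = 0$, then $(a_i, a_j) \in T_\ell[a_m]$ for all $a_i < a_j < a_m$ in~$H$, by step~(S4) of round~$j$. So $H$ settles each~$T_\ell$.

Let $a_i < a_{i'} < a_j$ be in~$H$. If $\kappa = -1$, then $f(a_i, a_j) \neq f(a_{i'}, a_j)$ by step (S1) of round~$i'$. If $\kappa \geq 0$, then both values are equal to $f(a_\kappa, a_j)$. There are now two cases.
\begin{itemize}
	\item If $\iota = 1$, then by (S3) the color of a pair from $H$ depends only on its first element. So $H$ is $\{1\}$-canonical when $\kappa = -1$, and $\emptyset$-canonical when $\kappa \geq 0$.
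	\item If $\iota = 0$, then by (S4) two pairs from $H$ with different second elements have different colors. So $H$ is $\{1,2\}$-canonical when $\kappa = -1$, and $\{2\}$-canonical when $\kappa \geq 0$. \qedhere
\end{itemize}
\end{proof}

The record $d_j$ does not contain the outcomes of round $j$ itself, and the failure of a test is a $\Sigma^{0,Z}_2$ fact. The minimality of $\tau$ lets us recognize the type $\tau$ by checking successes only.

\begin{lemma}\label{lem:pairs-definable}
The set $H$ is $\Pi^{0,Z}_2$.
\end{lemma}
\begin{proof}
For $j \geq j_0$, let
$$
Q_j = U_j \cap E^j_\kappa \cap \bigcap_{\ell \,:\, t_\ell = 0} T_\ell(a_j).
$$
We claim that $\tau_j = \tau$ if and only if
\begin{equation}\label{eq:type}
Q_j \mbox{ is infinite and, if $\iota = 0$, then $f(a_j, \cdot)$ is unbounded on } Q_j.
\end{equation}
If $\tau_j = \tau$, then after step (S2) the set $R$ is an infinite subset of~$Q_j$, on which $f(a_j, \cdot)$ is unbounded if $\iota = 0$. So \eqref{eq:type} holds.

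Conversely, assume~\eqref{eq:type}, and follow round $j$ up to the test of~$N$. As long as the entries of $\tau_j$ agree with those of~$\tau$, the set $R$ contains all but finitely many elements of~$Q_j$. Indeed, a failed test removes finitely many elements, and a success which agrees with $\tau$ intersects $R$ with a superset of~$Q_j$. We deduce the following.
\begin{itemize}
	\item The test of $E^j_\kappa$ succeeds if it is reached, so $\kappa_j \leq \kappa$.
	\item If the entries before $t_{j,\ell}$ agree with $\tau$ and $t_\ell = 0$, then $t_{j,\ell} = 0$.
	\item If the entries before $\iota_j$ agree with $\tau$ and $\iota = 0$, then $\iota_j = 0$.
\end{itemize}
Thus $\tau_j \leq \tau$. As $j \geq j_0$, we get $\tau_j = \tau$, and the claim is proved.

An index for $Q_j$ is computable from $d_j$ and $a_j$, and \eqref{eq:type} is $\Pi^{0,Z}_2$ in these data. Now $y \in H$ if and only if there is some $d < y$ such that $d$ is a record $d_j$ with $j \geq j_0$, $y = \min U_j$, and \eqref{eq:type} holds. By Lemma~\ref{lem:records}, this is a bounded existential quantifier followed by a $\Pi^{0,Z}_2$ predicate. It is therefore $\Pi^{0,Z}_2$.
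\end{proof}

\subsection{Higher arities}\label{sect:higher}

In Lemma~\ref{lem:reduction}, a solution to the new instance solves the old one as it stands, with no further thinning. This is why the definition of a solution includes bounds on enumeration stages, and it allows us to keep the definition of the set unchanged.

\begin{proof}[Proof of Theorem~\ref{thm:arithmetic}]
We argue by induction on~$k$, for all $Z$ at once. The case $k = 2$ is given by Lemmas~\ref{lem:pairs-solution} and~\ref{lem:pairs-definable}. Let $k \geq 3$ and $Q = L(Z')$. By Lemma~\ref{lem:reduction} and the induction hypothesis, every $Z$-instance of arity $k$ has a $\Pi^{0,Q}_{k-1}$ solution. Such a set is co-c.e.\ in $Q^{(k-2)}$. Since $k - 2 \geq 1$, we have $Q^{(k-2)} \equiv_T Z^{(k-1)}$, so the solution is $\Pi^{0,Z}_k$.
\end{proof}

\section{The bounds are optimal}\label{sect:optimal}

The lower bounds already hold for a special case of $\can^n$, the regressive function theorem of Kanamori and McAloon~\cite{KanamoriMcAloon}.

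\begin{definition}[Regressive function theorem]
A coloring $f : [\omega]^n \to \omega$ is \emph{regressive} if $f(\vec x) < x_1$ whenever $x_1 > 0$, and $f(\vec x) = 0$ otherwise. An infinite set $H$ is \emph{min-homogeneous} if on $[H]^n$ the value $f(\vec x)$ depends only on~$x_1$. $\reg^n$ is the statement that every regressive coloring of $[\omega]^n$ has a min-homogeneous set.
\end{definition}

A regressive coloring takes finitely many values on the tuples with a given first entry. Hence it can have a $u$-canonical set only when $u \subseteq \{1\}$, and its canonical sets are min-homogeneous.

\subsection{Single instances}

The next lemma is due to Mileti. We include a proof for completeness.

\begin{lemma}[Mileti~\cite{Mileti2008}]\label{lem:lower}
For every $n \geq 2$ and every $Z$, there is a $Z$-computable regressive coloring of $[\omega]^n$ such that $H \oplus Z \gg Z^{(n-1)}$ for every min-homogeneous set~$H$.
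\end{lemma}
\begin{proof}
Let $\psi(e) = \Phi_e^{Z^{(n-1)}}(e)$ when this value is $0$ or~$1$, and let $\psi(e)$ be undefined otherwise. Approximating the oracle from $Z^{(n-2)}$ gives a total $Z^{(n-2)}$-computable $\{0,1\}$-valued function of $(e,s_1)$ which converges to $\psi(e)$ whenever $\psi(e)$ is defined. After $n-2$ applications of the limit lemma, we obtain a $Z$-computable $\{0,1\}$-valued function $h$ such that
$$
\psi(e) = \lim_{s_1} \cdots \lim_{s_{n-1}} h(e, s_1, \dots, s_{n-1})
$$
whenever $\psi(e)$ is defined. Let $f(x, \vec s) = \sum_{e \,:\, 2^{e+1} \leq x} 2^e h(e, \vec s)$. This coloring is regressive.

Let $H$ be min-homogeneous. Given $e$, take $x \in H$ with $x \geq 2^{e+1}$. The value $h(e, \vec s)$ is the same for all increasing tuples $\vec s$ from $H$ above~$x$, so it equals $\psi(e)$ if the latter is defined. Thus $H \oplus Z$ computes a total $\{0,1\}$-valued extension of~$\psi$.
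\end{proof}

Combining this with our upper bounds gives an exact description of $\can^n$.

\begin{corollary}
Let $n \geq 2$.
\begin{itemize}
	\item[1.] A set $P$ computes a canonical set for every computable $f : [\omega]^n \to \omega$ if and only if $P \gg \emptyset^{(n-1)}$.
	\item[2.] Every such $f$ has a $\Pi^0_n$ canonical set, and some such $f$ has no $\Sigma^0_n$ canonical set.
	\item[3.] $\can^n \equiv_c \reg^n \leq_c \rt^{n+1}_2$, while $\can^n \not\leq_c \rt^n_k$ for every~$k$.
\end{itemize}
\end{corollary}
\begin{proof}
Clause 1 follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:lower}. An infinite $\Sigma^0_n$ canonical set has an infinite $\emptyset^{(n-1)}$-computable subset, which is also canonical. As $\emptyset^{(n-1)}$ is not PA over itself, clause 2 follows too.

We have seen that $\reg^n \leq_c \can^n$. The converse follows from Lemma~\ref{lem:lower} and Theorem~\ref{thm:turing}, with the given instance as~$Z$.

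The reduction to $\rt^{n+1}_2$ is standard. Given a regressive~$f$, color $(x, s_1, \dots, s_n)$ by $0$ if $f(x, s_1, \dots, s_{n-1}) = f(x, s_2, \dots, s_n)$, and by $1$ otherwise. A homogeneous set $H$ has color~$0$, because it has a min-homogeneous subset. Any two $(n-1)$-tuples from $H$ above $x \in H$ can be shifted, one entry at a time, to a common tuple. So $H$ is min-homogeneous.

Finally, every computable instance of $\rt^n_k$ has a solution $H$ with $H'' \leq_T \emptyset^{(n)}$~\cite{CJS}. Such a set does not compute $\emptyset^{(n-1)}$, so it computes no canonical set for the coloring of Lemma~\ref{lem:lower} with $Z = \emptyset$.
\end{proof}

\subsection{Sequences of instances}

The proof of Theorem~\ref{thm:turing} uses finitely many non-computable answers in Lemma~\ref{lem:arity-one}. Our last theorem shows that this cannot be avoided, and measures the cost of these answers. Even in the uniform setting, the number of jumps grows like $n$ and not like~$2n$.

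\begin{theorem}
Let $n \geq 1$.
\begin{itemize}
	\item[1.] For every uniformly computable sequence of colorings $f_e : [\omega]^n \to \omega$, there is a uniformly $\emptyset^{(n+1)}$-computable sequence of sets $H_e$ such that $H_e$ is canonical for~$f_e$.
	\item[2.] For some such sequence of colorings, every sequence of canonical sets computes $\emptyset^{(n+1)}$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $Z_0 = \emptyset$ and $Z_{i+1} = L(Z_i')$, so that $Z_i' \equiv_T \emptyset^{(i+1)}$. When $Z$ and $P$ are fixed, Lemma~\ref{lem:reduction} is uniform. Indeed, $G$ is obtained from $P$ uniformly in an index for~$X$, and the new instance is defined effectively from $G$ and the old one. Applying the lemma $n-1$ times, we pass effectively from $e$ to a $Z_{n-1}$-instance of arity $1$ whose solutions are canonical for~$f_e$. By Lemma~\ref{lem:arity-one}, these instances can be solved uniformly in $Z_{n-1}'' \equiv_T \emptyset^{(n+1)}$. This proves clause~1.

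For clause 2, choose a $\Sigma^0_{n+1}$-complete or $\Pi^0_{n+1}$-complete set $A$ of the form
$$
e \in A \ \Longleftrightarrow\ (Q_1 y_1) \cdots (Q_{n-1} y_{n-1})\, \theta(e, \vec y),
$$
where $\theta$ is $\Sigma^0_2$ and the quantifiers $Q_i$ alternate and end with~$\forall$. For $n = 1$ the prefix is empty. Let $\theta^*(e, \vec x)$ be obtained from the right-hand side by bounding each $y_i$ by~$x_i$. This formula is $\Sigma^0_2$. A bounded quantifier eventually agrees with the unbounded one, simultaneously for any finitely many values of the outer variables. Taking the limits from the inside out, we get
$$
A(e) = \lim_{x_1} \cdots \lim_{x_{n-1}} \theta^*(e, \vec x).
$$
Let $h$ be a computable function such that $\theta^*(e, \vec x)$ holds if and only if the c.e.\ set $W_{h(e, \vec x)}$ is finite. Let $f_e(\vec x, z)$ be the number of elements enumerated into $W_{h(e, \vec x)}$ by stage~$z$.

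Suppose that $H_e$ is $u$-canonical for~$f_e$, and let $\vec x \in [H_e]^{n-1}$. If $n \notin u$, then $f_e(\vec x, \cdot)$ is constant on the later elements of~$H_e$, so $\theta^*(e, \vec x)$ holds. If $n \in u$, then it is injective on them, so $\theta^*(e, \vec x)$ fails. Hence $e \in A$ if and only if $n \notin u$. Letting $c_1 < \dots < c_{n+1}$ be the first elements of~$H_e$, we conclude that
$$
e \in A \ \Longleftrightarrow\ f_e(c_1, \dots, c_{n-1}, c_n) = f_e(c_1, \dots, c_{n-1}, c_{n+1}).
$$
Therefore the sequence $(H_e)_{e \in \omega}$ computes $A \equiv_T \emptyset^{(n+1)}$.
\end{proof}

\end{document}
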